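# A short computation of the quantum cohomology of the Cayley Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Manivel computed the small quantum cohomology of the Cayley Grassmannian by solving twelve enumerative problems. We replace these problems, and the geometry needed to justify them, by the leading coefficient of one Chern class. We recover all products of Schubert classes, their nonnegativity, the presentation of the ring, semisimplicity and Conjecture $\mathcal O$. Every computation is done by hand.

## 1. The theorem

Let $\Omega$ be a general alternating three-form on $V=\mathbb C^7$. The Cayley Grassmannian is
$$X=\{V_4\in G(4,V):\ \Omega|_{V_4}=0\}.$$
It is a smooth Fano eightfold of Picard number one and index four. We also write $V_i$ for tautological bundles, and put $Q=V/V_4$. Cohomology has rational coefficients and is graded by complex codimension. The quantum product is $\star$, and $\deg q=4$.

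**Classical input.** Like [BM], we start from Manivel's description of the ordinary cohomology [M, §4].

* The Schubert basis consists of $\sigma_0=1$ and the fourteen classes labelling the rows of Table 1. Poincaré duality exchanges $\sigma_i$ with $\sigma_{8-i}$ and $\sigma_i'$ with $\sigma_{8-i}'$, and fixes $\sigma_4''$.
* The cup products $\sigma_1b$ for all $b$, and $\sigma_2b$ for $\deg b\le4$, are given by Table 1 at $q=0$.
* $c(Q)=1+\sigma_1+\sigma_2+\sigma_3'$.

(As noted in [BM], the two classes of degree two are interchanged in [M, Proposition 4.7]. The degree-three formulas there, $c_3(Q)=\sigma_3'$ and $c_3(V_4^*)=\sigma_3$, give $2\sigma_1c_2(Q)=\sigma_1^3+\sigma_3'-\sigma_3=2\sigma_1\sigma_2$. This forces $c_2(Q)=\sigma_2$.)

Let $H,S,W$ denote quantum multiplication by $\sigma_1,\sigma_2,\sigma_4''$.

**Table 1.**

| $b$ | $Hb=\sigma_1\star b$ | $Sb=\sigma_2\star b$ | $Wb=\sigma_4''\star b$ |
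|---|---|---|---|
| $\sigma_1$ | $\sigma_2+\sigma_2'$ | $\sigma_3+3\sigma_3'$ | $\sigma_5'$ |
| $\sigma_2$ | $\sigma_3+3\sigma_3'$ | $\sigma_4+2\sigma_4'+2\sigma_4''$ | $2\sigma_6+\sigma_6'$ |
| $\sigma_2'$ | $2\sigma_3+2\sigma_3'$ | $\sigma_4+3\sigma_4'+\sigma_4''+2q$ | $\sigma_6+\sigma_6'+q\sigma_2$ |
| $\sigma_3$ | $2\sigma_4+2\sigma_4'+2q$ | $3\sigma_5+\sigma_5'+3q\sigma_1$ | $q(\sigma_3+2\sigma_3')$ |
| $\sigma_3'$ | $\sigma_4'+\sigma_4''$ | $\sigma_5+\sigma_5'$ | $\sigma_7$ |
| $\sigma_4$ | $2\sigma_5+q\sigma_1$ | $\sigma_6+\sigma_6'+2q\sigma_2'$ | $q\sigma_4'+q^2$ |
| $\sigma_4'$ | $2\sigma_5+\sigma_5'+q\sigma_1$ | $2\sigma_6+3\sigma_6'+q(\sigma_2+\sigma_2')$ | $q(\sigma_4+\sigma_4')$ |
| $\sigma_4''$ | $\sigma_5'$ | $2\sigma_6+\sigma_6'$ | $\sigma_8$ |
| $\sigma_5$ | $\sigma_6+2\sigma_6'+q\sigma_2'$ | $\sigma_7+q(2\sigma_3+\sigma_3')$ | $q\sigma_5+q^2\sigma_1$ |
| $\sigma_5'$ | $3\sigma_6+2\sigma_6'+q\sigma_2$ | $3\sigma_7+q(\sigma_3+2\sigma_3')$ | $2q\sigma_5$ |
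| $\sigma_6$ | $\sigma_7+q\sigma_3'$ | $\sigma_8+q\sigma_4'$ | $q\sigma_6'$ |
| $\sigma_6'$ | $\sigma_7+q\sigma_3$ | $q(2\sigma_4+\sigma_4')+q^2$ | $q^2\sigma_2'$ |
| $\sigma_7$ | $\sigma_8+q(\sigma_4+\sigma_4')$ | $3q\sigma_5+q^2\sigma_1$ | $q^2\sigma_3$ |
| $\sigma_8$ | $2q\sigma_5$ | $2q\sigma_6'+q^2\sigma_2'$ | $q^2\sigma_4+q^3$ |

**Theorem** (Benedetti–Manivel [BM]).

**(a)** *Table 1 holds, and*
$$\begin{aligned}
\sigma_3'\star\sigma_3'&=\sigma_6+\sigma_6', & \sigma_4\star\sigma_4&=\sigma_8+2q\sigma_4'+q^2,\\
\sigma_3'\star\sigma_4&=q(\sigma_3+\sigma_3'), & \sigma_4\star\sigma_4'&=q(2\sigma_4+2\sigma_4'+\sigma_4'')+q^2,\\
\sigma_3'\star\sigma_4'&=\sigma_7+q(\sigma_3+\sigma_3'), & \sigma_4'\star\sigma_4'&=\sigma_8+q(2\sigma_4+3\sigma_4'+\sigma_4'')+2q^2,\\
\sigma_3'\star\sigma_6&=q\sigma_5, & \sigma_4\star\sigma_6&=q\sigma_6'+q^2\sigma_2,\\
\sigma_6\star\sigma_6&=q^2\sigma_4, & \sigma_4'\star\sigma_6&=q(\sigma_6+\sigma_6')+q^2\sigma_2'.
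\end{aligned}\tag{1}$$
*Every other product of Schubert classes is obtained from these by applying the column $W$, using*
$$\begin{aligned}
\sigma_4''&=W1, & \sigma_5'&=W\sigma_1, & \sigma_7&=W\sigma_3', & q\sigma_6'&=W\sigma_6,\\
\sigma_8&=W^21, & 2q\sigma_5&=W^2\sigma_1, & q^2\sigma_3&=W^2\sigma_3', & q^3\sigma_2'&=W^2\sigma_6.
\end{aligned}\tag{2}$$

**(b)** *All structure constants in the Schubert basis are nonnegative.*

**(c)** *With $h=\sigma_1$ and $s=\sigma_2$, one has $QH^*(X)=\mathbb Q[h,s,q]/(R_5,R_6)$, where*
$$R_5=h^5-5h^3s+6hs^2+4qh,\qquad R_6=16s^3-27h^2s^2+9h^4s+32qs-28qh^2 .$$

**(d)** *At $q=1$ the ring is semisimple.*

**(e)** *Conjecture $\mathcal O$ of [GGI] holds: at $q=1$, the spectral radius $T$ of $c_1(X)\star=4H$ is a simple eigenvalue, and every eigenvalue of modulus $T$ is $T$ times a fourth root of unity. The characteristic polynomial of $H$ is $t^3(t^{12}-102t^8+317t^4-2048)$, and $T>\dim X+1$.*

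### Previous work and what is new

The only proof of this theorem that I know is the one in [BM]. It analyses the lines through a point of each $G_2$-orbit, proves that the variety of lines is irreducible, and studies the planes in $X$ and their transversality to the orbits. It then applies an enumerativity theorem from [GPPS] and computes twelve Gromov–Witten invariants by separate constructions. Two of these require the removal of spurious solutions. General localization formulas for homogeneous zero loci, such as [A+], express the invariants as sums over decorated trees and are intended for machine evaluation.

The new ingredient here is the Proposition in §2. It is a single formula from which the twelve invariants can be read off. Its proof uses no group action, enumerativity, irreducibility or geometry of planes. Bertini's theorem and Chern classes on projective bundles suffice. In addition, (2) reduces the multiplication table and its positivity to three columns and ten products.

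Several ideas are borrowed.

* Computing line invariants by Chern classes on the variety of lines goes back to Beauville [Be].
* The role of the span $V_5$ of a line is in the spirit of Buch [Bu].
* As in [BM], we get smoothness of the variety of lines from Bertini's theorem, and the one remaining degree-two invariant from associativity. Both steps are proved below.
* The Perron–Frobenius argument for (e) follows [CL] and [BM].

No result of [BM] is assumed. The remarks on derived categories in [BM, §5] are independent of the theorem and are not treated here; see [Gu] for a full exceptional collection.

## 2. One formula for the quantum corrections

In this section and in Step 1 of §3, juxtaposition means cup product. Pullbacks are often omitted.

Let $\pi:P\to X$ be the $\mathbb P^2$-bundle of pairs $V_4\subset V_5$ with $V_4\in X$. Put
$$x=c_1(V_5/V_4),\qquad \beta=c_1(V/V_5),\qquad \gamma=c_2(V/V_5).$$
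The Whitney formula for $Q$ gives
$$\sigma_1=\beta+x,\qquad \sigma_2=\gamma+\beta x,\qquad \sigma_3'=\gamma x. \tag{3}$$
Let $B\subset \mathrm H^*(P)$ be the subalgebra generated by $\beta$ and $\gamma$. Define an $\mathrm H^*(X)$-linear map
$$\Phi:\mathrm H^*(P)\to \mathrm H^*(X),\qquad \Phi(g)=\pi_*\big((\sigma_1-2x)\,g\big).$$

**Proposition.** *Let $a,b\in \mathrm H^*(X)$. Suppose that $\pi^*a=a_0+a_1x$ and $\pi^*b=b_0+b_1x+b_2x^2$, with $a_i,b_i\in B$. Then*
$$a\star b\equiv ab+q\,\Phi(a_1b_2)\pmod{q^2}.$$

*Proof.* Lines in $G(4,V)$ correspond to flags $V_3\subset V_5$, which form a variety of dimension $16$. The scheme $F$ of lines in $X$ is defined by the vanishing of $\Omega$ on the rank $7$ subbundle $\wedge^2V_3\wedge V_5\subset\wedge^3V$. The dual bundle is generated by $\wedge^3V^*$, and $\Omega$ is general. So by Bertini's theorem $F$ is smooth of dimension $9$, which is the expected dimension $8+4-3$.

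Let $I=\{V_3\subset V_4\subset V_5\}$ be the universal line over $F$, with projections $p:I\to F$, $f:I\to P$ and $e=\pi f:I\to X$. The space $\overline M_{0,3}(X,1)$ is smooth of the expected dimension and maps birationally onto $I\times_FI\times_FI$. Hence
$$\langle a,b,c\rangle_1=\int_F p_*e^*a\cdot p_*e^*b\cdot p_*e^*c .$$
By the projection formula, the coefficient of $q$ in $a\star b$ is $e_*(\hat a\hat b)$, where $\hat a=p^*p_*e^*a$.

Put $z=c_1(V_4/V_3)$. The classes $\beta$, $\gamma$, $x+z=c_1(V_5/V_3)$ and $xz=c_2(V_5/V_3)$ come from $F$, and $x$ has degree one on the fibres of $p$. Since $x^2=(x+z)x-xz$, we get
$$\hat a=a_1,\qquad \hat b=b_1+b_2x+b_2z .$$
Everything here except $z$ comes from $P$. It therefore suffices to show that
$$f_*1=0,\qquad f_*z=\sigma_1-2x. \tag{4}$$

Let $\rho:Y\to P$ be the $\mathbb P^3$-bundle of all hyperplanes $V_3\subset V_4$. Its relative hyperplane class is $z$. On $Y$, the form $\Omega$ already vanishes on $\wedge^2V_3\wedge V_4=\wedge^3V_4$. So $I\subset Y$ is the zero scheme of a section of $\wedge^2V_3^*\otimes(V_5/V_4)^*$. It has codimension $13-10=3$, so its class is the top Chern class of this bundle. With $u_i=c_i(V_3^*)$, this gives
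$$[I]=(u_1u_2-u_3)-(u_1^2+u_2)x+2u_1x^2-x^3 .$$
From $c(V_3^*)(1-z)=c(V_4^*)$ we obtain
$$u_1=z+\sigma_1,\qquad u_2=z^2+\sigma_1z+c_2(V_4^*),\qquad u_1u_2-u_3=\sigma_1u_2-c_3(V_4^*).$$
Thus $[I]$ is a quadratic polynomial in $z$ over $\mathrm H^*(P)$, with leading coefficient $\sigma_1-2x$. Since $\rho_*z^k=0$ for $k\le2$ and $\rho_*z^3=1$, this proves (4). ∎

Geometrically, $\sigma_1-2x$ is the class of the Pfaffian of the two-form $\Omega(v,\cdot,\cdot)|_{V_4}$, for $v\in V_5/V_4$. On the fibres of $\pi$, this Pfaffian defines the conics of [BM, §3.1].

We need a few values of $\Phi$. On $P$ we have $\pi_*1=\pi_*x=0$, $\pi_*x^2=1$ and $\pi_*x^3=\sigma_1$. So $\Phi(1)=0$, $\Phi(x)=-2$ and $\Phi(x^2)=-\sigma_1$. By (3),
$$\beta=\sigma_1-x,\quad \gamma=\sigma_2-\sigma_1x+x^2,\quad \beta^2=\sigma_1\beta-\sigma_2+\gamma,\quad \beta\gamma=\sigma_1\gamma-\sigma_3'.$$
Linearity now gives
$$\Phi(\beta)=2,\quad \Phi(\gamma)=\sigma_1,\quad \Phi(\beta^2)=3\sigma_1,\quad \Phi(\beta\gamma)=\sigma_2+\sigma_2',\quad \Phi(\beta^3)=2\sigma_2+4\sigma_2'. \tag{5}$$

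This is all the geometry we use. The rest relies only on the grading, the symmetry of Gromov–Witten invariants, and the associativity of $\star$.

## 3. The multiplication table: proof of (a) and (b)

### Step 1. Low degrees

Substituting (3) into the classical relation $\sigma_1^3-3\sigma_1\sigma_2+4\sigma_3'=0$ gives
$$x^3=-\gamma x+3\beta\gamma-\beta^3\in B+Bx .$$
Suppose $b$ is a polynomial of degree at most three in the variables $\sigma_1,\sigma_2,\sigma_3'$. Then we may take $b_2$ to be simply the coefficient of $x^2$ after substituting (3). By the Proposition, the coefficients of $q$ in $Hb$ and $Sb$ are $\Phi(b_2)$ and $\Phi(\beta b_2)$. We read them off from (5).

| $b$ | $b_2$ | $\Phi(b_2)$ | $\Phi(\beta b_2)$ |
|---|---|---|---|
| $\sigma_1,\ \sigma_2,\ \sigma_3'$ | $0$ | $0$ | $0$ |
| $\sigma_2'=\sigma_1^2-\sigma_2$ | $1$ | $0$ | $2$ |
| $\sigma_3=\sigma_1\sigma_2-3\sigma_3'$ | $\beta$ | $2$ | $3\sigma_1$ |
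| $\sigma_4=\sigma_2^2-2\sigma_1\sigma_3'$ | $\beta^2-2\gamma$ | $\sigma_1$ | $2\sigma_2'$ |
| $\sigma_4'=\frac12(\sigma_1^2\sigma_2+\sigma_1\sigma_3')-\sigma_2^2$ | $\gamma$ | $\sigma_1$ | $\sigma_2+\sigma_2'$ |
| $\sigma_4''=\sigma_1\sigma_3'-\sigma_4'$ | $0$ | $0$ | $0$ |
| $\sigma_5=\frac12\sigma_1\sigma_2^2-\sigma_1^2\sigma_3'$ | $\frac12\beta^3-\beta\gamma$ | $\sigma_2'$ | not needed |
| $\sigma_5'=\sigma_2\sigma_3'-\sigma_5$ | $2\beta\gamma-\frac12\beta^3$ | $\sigma_2$ | not needed |

There are no $q^2$ terms below degree eight. This proves the column $H$ of Table 1 for $\deg b\le5$, and the column $S$ for $\deg b\le4$.

### Step 2. The rest of the column $H$

For Schubert classes $a,b$ with duals $a^\vee,b^\vee$, the coefficient of $q^da^\vee$ in $Hb$ is $\langle\sigma_1,a,b\rangle_d$. It therefore equals the coefficient of $q^db^\vee$ in $Ha$. So Step 1 determines the remaining entries, up to the single number $m=\langle\sigma_1,\sigma_7,\sigma_8\rangle_2$.

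For the rest of this section we set $q=1$, since the grading restores the powers of $q$. We obtain
$$H\sigma_6=\sigma_7+\sigma_3',\quad H\sigma_6'=\sigma_7+\sigma_3,\quad H\sigma_7=\sigma_8+\sigma_4+\sigma_4'+m,\quad H\sigma_8=2\sigma_5+m\sigma_1 .$$

### Step 3. The columns $S$ and $W$

The entries found so far give the identities in the left column of Table 2. They express each Schubert class through earlier ones. The right column is explained below.

**Table 2.**

| Identity | $W$ applied to its right side |
|---|---|
| $\sigma_2'=H\sigma_1-\sigma_2$ | $H\sigma_5'-2\sigma_6-\sigma_6'$ |
| $4\sigma_3'=H(2\sigma_2-\sigma_2')$ | $H(3\sigma_6+\sigma_6'-\sigma_2)$ |
| $\sigma_3=H\sigma_2-3\sigma_3'$ | $H(2\sigma_6+\sigma_6')-3\sigma_7$ |
| $\sigma_4=S\sigma_2-2H\sigma_3'$ | $S(2\sigma_6+\sigma_6')-2H\sigma_7$ |
| $\sigma_4'=\frac12H\sigma_3-\sigma_4-1$ | $\frac12H(\sigma_3+2\sigma_3')-\sigma_4'-1-\sigma_4''$ |
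| $\sigma_4''=H\sigma_3'-\sigma_4'$ | $H\sigma_7-\sigma_4-\sigma_4'$ |
| $\sigma_5'=H\sigma_4''$ | $H\sigma_8$ |
| $2\sigma_5=H\sigma_4-\sigma_1$ | $H(\sigma_4'+1)-\sigma_5'$ |
| $2\sigma_6=H(\sigma_5'-\sigma_5)+\sigma_2'-\sigma_2$ | $H(\sigma_5-\sigma_1)+\sigma_2-\sigma_6$ |
| $2\sigma_6'=H\sigma_5-\sigma_6-\sigma_2'$ | $H(\sigma_5+\sigma_1)-\sigma_6-2\sigma_6'-\sigma_2$ |
| $\sigma_7=H\sigma_6'-\sigma_3$ | $H\sigma_2'-\sigma_3-2\sigma_3'$ |
| $\sigma_8+m=H\sigma_7-\sigma_4-\sigma_4'$ | $H\sigma_3-\sigma_4-2\sigma_4'-1$ |

Apply $S$, which commutes with $H$, to the identities of degrees five to seven:
$$\begin{aligned}
S\sigma_5'&=H(2\sigma_6+\sigma_6')=3\sigma_7+\sigma_3+2\sigma_3',\\
2S\sigma_5&=H(\sigma_6+\sigma_6'+2\sigma_2')-S\sigma_1=2(\sigma_7+2\sigma_3+\sigma_3'),\\
2S\sigma_6&=H(2\sigma_7-\sigma_3+\sigma_3')+S\sigma_2'-S\sigma_2=2(\sigma_8+\sigma_4'+m),\\
2S\sigma_6'&=H(\sigma_7+2\sigma_3+\sigma_3')-S\sigma_6-S\sigma_2'=2(2\sigma_4+\sigma_4'+1),\\
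S\sigma_7&=H(2\sigma_4+\sigma_4'+1)-S\sigma_3=3\sigma_5+\sigma_1 .
\end{aligned}$$
Applying $S$ instead to $\sigma_7=H\sigma_6-\sigma_3'$ gives $S\sigma_7=3\sigma_5+(1+2m)\sigma_1$. Hence $m=0$. The last identity of Table 2 then gives
$$S\sigma_8=H(3\sigma_5+\sigma_1)-S\sigma_4-S\sigma_4'=2\sigma_6'+\sigma_2' .$$
This completes the columns $H$ and $S$.

The operator $W$ commutes with both, and we know $W1=\sigma_4''$, $W\sigma_1=H\sigma_4''$ and $W\sigma_2=S\sigma_4''$. Applying $W$ to the identities of Table 2, from top to bottom, gives the expressions in its right column. They evaluate to the column $W$ of Table 1. The identities (2) follow from that column.

### Step 4. The ten products (1)

Let $C$ be quantum multiplication by $\sigma_3'$. Table 2 gives $4C=H(3S-H^2)$, so
$$\begin{aligned}
4C\sigma_3'&=H(\sigma_5+\sigma_5'-\sigma_1)=4(\sigma_6+\sigma_6'),\\
4C\sigma_4&=H(\sigma_6-\sigma_6'+3\sigma_2'-\sigma_2)=4(\sigma_3+\sigma_3'),\\
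4C\sigma_6&=H(2\sigma_8+\sigma_4'-\sigma_4-\sigma_4'')=4\sigma_5 .
\end{aligned}$$
By Table 2, the classes $\sigma_4$ and $\sigma_4'$ act as $S^2-2HC$ and $HC-W$. Hence
$$\begin{aligned}
\sigma_4\star\sigma_4&=S(\sigma_6+\sigma_6'+2\sigma_2')-2H(\sigma_3+\sigma_3'), & \sigma_4\star\sigma_6&=S(\sigma_8+\sigma_4')-2H\sigma_5,\\
\sigma_4'\star\sigma_3'&=H(\sigma_6+\sigma_6')-\sigma_7, & \sigma_4'\star\sigma_4&=H(\sigma_3+\sigma_3')-\sigma_4'-1,\\
\sigma_4'\star\sigma_4'&=H(\sigma_7+\sigma_3+\sigma_3')-\sigma_4-\sigma_4', & \sigma_4'\star\sigma_6&=H\sigma_5-\sigma_6' .
\end{aligned}$$
Table 1 turns these into the values in (1).

Finally, $\sigma_6=S\sigma_4''-C\sigma_3'$ acts as $SW-C^2$. By (2), $2C\sigma_5=CW^2\sigma_1=HW^2\sigma_3'=H\sigma_3$. Therefore
$$\sigma_6\star\sigma_6=S\sigma_6'-C\sigma_5=S\sigma_6'-\tfrac12H\sigma_3=\sigma_4 .$$

### Step 5. All products, and positivity

By (2), each Schubert class is a positive multiple of some $W^ia$, with $0\le i\le2$ and
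$$a\in\{1,\ \sigma_1,\ \sigma_2,\ \sigma_3',\ \sigma_4,\ \sigma_4',\ \sigma_6\}.$$
The pairwise products of these seven classes are given by Table 1 and (1), and $W^ia\star W^jb=W^{i+j}(a\star b)$. This proves (a). These products and the matrix of $W$ have nonnegative coefficients, which proves (b). ∎

For example, with $q$ restored,
$$\sigma_2'\star\sigma_4=q^{-3}W^2(q\sigma_6'+q^2\sigma_2)=\sigma_6+3\sigma_6'+q(\sigma_2+\sigma_2').$$
The appendix to the arXiv version of [BM] has $2\sigma_6$ in this entry. That is a misprint, as the classical identity $\sigma_2'=\sigma_1^2-\sigma_2$ already shows.

## 4. Proof of (c), (d) and (e)

In this section all products are quantum products.

**(c)** Put $c=\sigma_3'$, so that $4c=3hs-h^3$. Table 1 and (1) give
$$\begin{aligned}
h^2c&=2(\sigma_5+\sigma_5')+qh=2sc+qh,\\
s^3&=9(\sigma_6+\sigma_6')+q(2\sigma_2+4\sigma_2')=9c^2+q(4h^2-2s).
\end{aligned}$$
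After eliminating $c$, these become $R_5=0$ and $R_6-9hR_5=0$. By Table 2, $h$ and $s$ generate $QH^*(X)$ over $\mathbb Q[q]$. So $A=\mathbb Q[h,s,q]/(R_5,R_6)$ surjects onto $QH^*(X)$.

We conclude by the standard argument of [ST]. At $q=0$ we have $R_5=h(h^2-2s)(h^2-3s)$, and none of these factors divides $R_6$. So $A/qA$ is a graded complete intersection of length $5\cdot6/(1\cdot2)=15$. By the graded Nakayama lemma, $A$ is generated by $15$ elements as a $\mathbb Q[q]$-module. It surjects onto a free module of rank $15$, so the surjection is an isomorphism.

**(d)** At $q=1$ the algebra has dimension $15$. It suffices to find $15$ distinct complex solutions of $R_5=R_6=0$.

For $h=0$ the equations reduce to $s(s^2+2)=0$, which gives three solutions. For $h\ne0$, put $s=uh^2$. The equations become
$$h^4(1-2u)(3u-1)=4,\qquad g(u):=32u^3-55u^2+34u-7=0 .$$
The derivative $96u^2-110u+34$ is positive on $\mathbb R$. So $g$ has one simple real root and two distinct nonreal roots. Also $g(1/2)=1/4$ and $g(1/3)=-16/27$ are nonzero. Each root therefore gives four values of $h$, for twelve more solutions.

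**(e)** Set $q=1$. The matrix of $H$ in the Schubert basis is nonnegative. Draw an arrow $a\to b$ when $b$ occurs in $Ha$. By Table 1, every class lies on a path from $1$ to $\sigma_8$, and there is a path
$$\sigma_8\to\sigma_5\to\sigma_2'\to\sigma_3\to1 .$$
So the matrix is irreducible. Its period is four, because each arrow raises the degree by one modulo four and $1\to\sigma_1\to\sigma_2\to\sigma_3\to1$ is a cycle. By the Perron–Frobenius theorem, the eigenvalues of maximal modulus are simple, and they are the spectral radius times the fourth roots of unity. This is Conjecture $\mathcal O$.

On the classes of degree one modulo four, $H^4$ sends $\sigma_1,\sigma_5,\sigma_5'$ to
$$23\sigma_1+34\sigma_5+16\sigma_5',\qquad 33\sigma_1+56\sigma_5+17\sigma_5',\qquad 34\sigma_1+66\sigma_5+23\sigma_5' .$$
This block has characteristic polynomial $\chi(y)=y^3-102y^2+317y-2048$. Since $H$ shifts the four graded pieces cyclically, its characteristic polynomial is $t^3\chi(t^4)$. Finally $\chi(99)=-68<0$, so $T>4\cdot99^{1/4}>12>\dim X+1$. ∎
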